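\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{variant}[theorem]{Variant}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cone}[1]{\langle #1\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bis}{\mathrm{Bis}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Sci}{\mathrm{Sci}}

\title{Refining simplicial dissections by bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

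\begin{abstract}
We prove that any two dissections of a polyhedron into simplices have a common refinement which can be reached from each of them by repeatedly cutting one simplex into two. This was asserted without proof by Sah in 1979 and raised as a problem by Adiprasito and Pak. The result holds in all dimensions, in Euclidean, spherical and hyperbolic geometry. It implies that the groupoid of scissors congruences is the $\infty$-categorical localization of a category built from simplices and bisections alone.
\end{abstract}

\maketitle

\section{Introduction}
Many invariants of a polyhedron are defined by cutting it into simplices and adding up a contribution from each piece. The volume and the Dehn invariant are the standard examples. The pieces need not meet face to face: one only asks that they form a \emph{dissection}, i.e.\ that they cover the polyhedron and have disjoint interiors. To work with such invariants, one has to understand how the various dissections of a polyhedron are related.

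The simplest way to modify a dissection is a \emph{bisection}, also called an elementary dissection. One picks a single simplex and a point on one of its edges, and cuts that simplex in two along the hyperplane through this point and the vertices not on the edge. Tverberg \cite{tve74} showed that a convex polytope can be reduced to simplices by successive hyperplane cuts, and Ludwig and Reitzner \cite{lud06} proved that any two dissections of a polyhedron are connected by a zig-zag of bisections and their inverses. In his book on Hilbert's third problem, Sah had stated something stronger \cite[Lemma 2.2]{sah79}: the zig-zag can be taken to be a single span
$$
\mc{C}\longleftarrow \mc{K}\longrightarrow \mc{D},
$$
in which $\mc{K}$ arises from both $\mc{C}$ and $\mc{D}$ by bisections only. No proof was given, and Adiprasito and Pak return to the statement as an open question in the final remarks of \cite{adi24}.

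The passage from zig-zags to spans is a familiar difficulty. Alexander \cite{ale30} showed that two triangulations of a polyhedron are connected by stellar subdivisions and their inverses, but the existence of a common stellar subdivision was established only recently, in \cite{adi24}. For smooth fans and smooth blow-ups, zig-zags exist by work of Morelli \cite{mor96} and W\l odarczyk \cite{wlo97}. The existence of spans is Oda's conjecture \cite{oda78}, which Tschinkel and Zhang have proved in dimension three \cite{tsc26}. The theorem of \cite{adi24} does not settle Sah's statement: it concerns face-to-face triangulations, and a stellar subdivision is in general not a composite of bisections (Example \ref{ex:stellar}).

In this paper we prove Sah's statement in every dimension (Corollary \ref{cor:sah}). More generally, we show that any finite collection of simplices, overlapping in an arbitrary way, can be bisected until any two of the resulting pieces are equal or have disjoint interiors (Theorem \ref{thm:main}). The argument works for simplicial cones over any ordered field, so that it covers the three classical geometries at once. It also gives a unimodular version over real valuation rings with infinite residue field (Variant \ref{var:unimodular}). It does not give the unimodular version over $\ZZ$, and we obtain no new case of Oda's conjecture.

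The proof projects along a fixed vector and uses induction on the dimension. This strategy is not new. The use of such an anchor, and the idea of rebuilding a subdivision from a star around it, come from \cite{adi24}; projections along a lattice vector are central to \cite{mor96, wlo97}, and the coordinates of a fixed vector are the quantity controlled in \cite{kar05, tsc26}. We add two points. Every step can be carried out by bisections of individual simplices, and the induction closes once it is formulated for overlapping families.

Section \ref{sec:upright} introduces the cones that are well positioned with respect to the anchor and shows how to manipulate them by bisections. Section \ref{sec:refinement} contains the induction. In Section \ref{sec:fractions} we deduce that every scissors congruence is a span of bisections, and that simplices and bisections suffice to compute scissors congruence K-theory (Theorem \ref{thm:localization}).

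\subsection*{Conventions}
We fix an ordered field $F$ and an $F$-vector space $V$ of dimension $n\geq 1$. A \emph{cone} always means a set $\cone{u_1, \dots, u_n}$ of non-negative linear combinations of a basis of $V$. The generators $u_i$ are determined up to order and positive scalars. The \emph{coordinates} of the cone are the linear forms of the dual basis, and its \emph{interior} is the set where they are all positive.

\section{Upright cones and their bases}\label{sec:upright}
This section collects the four operations that we will perform by means of bisections: cutting a cone along a hyperplane, making it upright with respect to a vector, subdividing its base, and slicing a column into steps.

\begin{definition}\label{def:bisection}
Let $\sigma=\cone{u_1, \dots, u_n}$ be a cone and let $u=\alpha u_i+\alpha' u_j$, where $i\neq j$ and $\alpha, \alpha'>0$. The \emph{bisection} of $\sigma$ at $u$ consists of the two cones obtained by substituting $u$ for $u_i$, resp.\ for $u_j$. These \emph{halves} have disjoint interiors and their union is $\sigma$.

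A \emph{dissection} of a subset $P\subseteq V$ is a finite set of cones with pairwise disjoint interiors and union $P$. We write $\mc{D}'\preceq \mc{D}$ if $\mc{D}'$ is obtained from the dissection $\mc{D}$ by finitely many moves, each replacing one cone by the halves of a bisection. A \emph{binary subdivision} of a cone $\sigma$ is a dissection $\mc{D}\preceq\{\sigma\}$.
\end{definition}

The relation $\preceq$ is transitive, and $\mc{D}'\preceq\mc{D}$ holds precisely when $\mc{D}'$ is obtained by choosing a binary subdivision of each member of $\mc{D}$.

\begin{example}\label{ex:stellar}
The stellar subdivision of $\cone{u_1, u_2, u_3}$ at $u_1+u_2+u_3$ is not a binary subdivision. Indeed, the first bisection in any binary subdivision splits one of the two-dimensional faces, and here none of them is split.
\end{example}

\begin{remark}\label{rem:interior}
If a cone $\tau$ contains an interior point $x$ of a cone $\sigma$, then the interiors of $\sigma$ and $\tau$ meet: add to $x$ a small positive multiple of an interior point of $\tau$. In particular, an interior point of a member of a dissection lies in no other member. We will also use that the interior of a cone is not covered by finitely many hyperplanes.
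\end{remark}

\begin{lemma}\label{lem:cutting}
Let $\ell_1, \dots, \ell_m$ be linear forms on $V$. Every cone has a binary subdivision such that no $\ell_k$ takes both signs on any of its members.
\end{lemma}
\begin{proof}
The property passes to smaller cones, so we can treat one form $\ell$ at a time. If $\ell$ takes both signs on $\cone{u_1, \dots, u_n}$, there are generators with $\ell(u_i)>0>\ell(u_j)$. Bisect at $|\ell(u_j)|u_i+|\ell(u_i)|u_j$, where $\ell$ vanishes. Each half has fewer generators on which $\ell$ is nonzero, and we conclude by induction on this number.
\end{proof}

For the rest of this section, suppose that $n\geq 2$ and fix a nonzero vector $v\in V$. We write $\ol{V}=V/Fv$ and denote the image of $u\in V$ by $\ol{u}$. Choosing a linear form $t$ with $t(v)=1$, we identify $V$ with $\ol{V}\times F$ via $x\mapsto (\ol{x}, t(x))$.

\begin{definition}\label{def:upright}
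A cone is a \emph{column}, resp.\ a \emph{step}, if it can be written as
$$
\cone{v, u_1, \dots, u_{n-1}}, \qquad\text{resp.}\qquad \cone{u_1+v, u_1, \dots, u_{n-1}}.
$$
In either case we call it \emph{upright}. Its \emph{base} is its image $\beta=\cone{\ol{u}_1, \dots, \ol{u}_{n-1}}$, which is a cone in $\ol{V}$. Its \emph{floor} is the linear form $f$ on $\ol{V}$ with $f(\ol{u}_i)=t(u_i)$ for all $i$. The \emph{ceiling} of a step is the form $g=f+y_1$, where $y_1$ is the coordinate of $\beta$ dual to $\ol{u}_1$.
\end{definition}

In these terms, the column and the step are the sets
\begin{equation}\label{eq:upright}
\{(y, t) : y\in \beta,\ f(y)\leq t\} \qquad\text{and}\qquad \{(y, t) : y\in\beta,\ f(y)\leq t\leq g(y)\}.
\end{equation}
Their interiors are obtained by taking $y$ in the interior of $\beta$ and making the inequalities strict. Note that a column is determined by its base and its floor.

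\begin{lemma}\label{lem:upright}
Let $\tau$ be a cone which does not contain $-v$. Then $\tau$ has a binary subdivision into upright cones. If $v\in \tau$, it has a binary subdivision into columns.
\end{lemma}
\begin{proof}
Write $\tau=\cone{u_1, \dots, u_n}$ and $v=\sum a_iu_i$. Suppose that two of the coefficients, say $a_1$ and $a_2$, are nonzero and of the same sign. Bisect at $u=|a_1|u_1+|a_2|u_2$. In both halves, the expansion of $v$ in the generators is
$$
v=\pm u+\sum_{i\geq 3} a_iu_i,
$$
where $\pm$ is the sign of $a_1$. This has fewer nonzero coefficients. By induction we reach a binary subdivision in each member of which $v$ has at most one positive and at most one negative coefficient. There is always a positive one, since $-v\notin \tau$. After rescaling the generators, $v$ is therefore either a generator or a difference of two generators, so the cone is upright. If $v\in\tau$, no negative coefficient ever occurs and all members are columns.
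\end{proof}

\begin{lemma}\label{lem:lifting}
Let $\tau$ be an upright cone and let $\mc{B}$ be a binary subdivision of its base. Then $\tau$ has a binary subdivision into upright cones whose bases belong to $\mc{B}$. If $\tau$ is a column, these can be taken to be columns.
\end{lemma}
\begin{proof}
By induction, it suffices to treat a single bisection of the base, at $y=\alpha\ol{u}_i+\alpha'\ol{u}_j$ in the notation of Definition \ref{def:upright}. If $\tau$ is a column, or if $\tau$ is a step and $1\notin\{i, j\}$, we bisect $\tau$ at $\alpha u_i+\alpha'u_j$. The halves are of the same kind as $\tau$, and their bases are the halves of the base.

In the remaining case $\tau$ is a step and we may assume that $(i, j)=(1, 2)$. Put
$$
p=\alpha(u_1+v)+\alpha'u_2, \qquad q=\alpha u_1+\alpha'u_2.
$$
We omit the generators $u_3, \dots, u_{n-1}$, which are common to all cones below. Bisecting $\tau=\cone{u_1+v, u_1, u_2}$ at $p$ gives $\cone{u_1+v, u_1, p}$ and $\cone{p, u_1, u_2}$. Bisecting the latter at $q$, we arrive at the three cones
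$$
\cone{u_1+v, u_1, p}, \qquad \cone{p, q, u_1}, \qquad \cone{p, q, u_2}.
$$
Since $p-q=\alpha v$, all three are steps. Since $\ol{p}=\ol{q}=y$, the first two have base $\cone{\ol{u}_1, y}$ and the third has base $\cone{y, \ol{u}_2}$.
\end{proof}

The last operation is special to columns. A column can be cut into \emph{any} prescribed stack of upright cones over its base.

\begin{lemma}\label{lem:stack}
Let $\tau_0, \dots, \tau_m$ be upright cones with the same base $\beta$, such that $\tau_m$ is a column and the others are steps. Suppose that the ceiling of $\tau_{k-1}$ equals the floor of $\tau_k$ for $1\leq k\leq m$. Then $\{\tau_0, \dots, \tau_m\}$ is a binary subdivision of the column with base $\beta$ and the same floor as $\tau_0$.
\end{lemma}
\begin{proof}
This is clear when $m=0$. Otherwise write $\tau_0=\cone{u_1+v, u_1, \dots, u_{n-1}}$, so that the column in question is $\cone{v, u_1, \dots, u_{n-1}}$. Its bisection at $u_1+v$ consists of $\tau_0$ and the column $\cone{v, u_1+v, u_2, \dots, u_{n-1}}$. The latter has base $\beta$, and its floor is the ceiling of $\tau_0$. The result follows by induction on $m$.
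\end{proof}

\section{Common refinements of dissections}\label{sec:refinement}
We now combine the operations of Section \ref{sec:upright} in an induction on the dimension. The bases of the members of a dissection generally overlap, so the statement to be proved has to allow for overlapping cones.

\begin{theorem}\label{thm:main}
Let $\sigma_1, \dots, \sigma_r$ be cones in $V$. Then there is a dissection of $\sigma_1\cup\dots\cup\sigma_r$ which contains a binary subdivision of each $\sigma_i$.
\end{theorem}

The inductive hypothesis enters only through the following special case, in which one of two dissections consists of a single cone.

\begin{proposition}\label{prop:absorb}
Let $n\geq 2$ and suppose that Theorem \ref{thm:main} holds in dimension $n-1$. If $\mc{D}$ is a dissection of a cone $\sigma$ in $V$, then there exists $\mc{D}'\preceq \mc{D}$ which is a binary subdivision of $\sigma$.
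\end{proposition}
\begin{proof}
Choose a nonzero vector $v\in\sigma$. Then $-v\notin\sigma$, so no member of $\mc{D}$ contains $-v$. By Lemma \ref{lem:upright}, there is a dissection $\mc{D}_1\preceq\mc{D}$ into upright cones and a dissection $\mc{C}_1\preceq\{\sigma\}$ into columns.

Apply Theorem \ref{thm:main} in $\ol{V}$ to the bases of all members of $\mc{C}_1$ and $\mc{D}_1$. This yields a dissection $\mc{B}$ containing a binary subdivision of each of these bases. By Lemma \ref{lem:lifting}, there is a dissection $\mc{C}'\preceq\mc{C}_1$ into columns and a dissection $\mc{D}'\preceq \mc{D}_1$ into upright cones, such that all their bases belong to $\mc{B}$. We claim that $\mc{D}'\preceq\mc{C}'$. Since $\mc{C}'\preceq\{\sigma\}$, this will finish the proof.

Let $\beta\in\mc{B}$ be the base of some member of $\mc{C}'$ or $\mc{D}'$. There are only finitely many floors and ceilings of members of $\mc{C}'$ and $\mc{D}'$. We can therefore choose an interior point $y$ of $\beta$ such that any two of these linear forms which agree at $y$ are equal. Consider the line $L=\{y\}\times F$, which meets $\sigma$. By Remark \ref{rem:interior}, a member of $\mc{C}'$ or $\mc{D}'$ meets $L$ if and only if its base is $\beta$.

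Two columns with the same base have intersecting interiors. Hence exactly one member $\gamma$ of $\mc{C}'$ has base $\beta$. If $f$ is its floor, then
$$
\sigma\cap L=\gamma\cap L=\{y\}\times [f(y), \infty).
$$
By \eqref{eq:upright}, each member of $\mc{D}'$ with base $\beta$ meets $L$ in a closed interval of positive length if it is a step, and in a closed half-line if it is a column. The interior of this interval or half-line lies in the interior of the cone. These finitely many intervals thus have disjoint interiors and cover $[f(y), \infty)$.

Number the corresponding cones $\tau_0, \dots, \tau_m$ from bottom to top. Then $\tau_m$ is a column and the others are steps. At the point $y$, the floor of $\tau_0$ agrees with $f$ and the ceiling of $\tau_{k-1}$ agrees with the floor of $\tau_k$. By the choice of $y$, these are equalities of linear forms. Lemma \ref{lem:stack} now shows that $\{\tau_0, \dots, \tau_m\}$ is a binary subdivision of $\gamma$. Letting $\beta$ vary proves the claim.
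\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $n$. When $n=1$ the only cones are the two half-lines, and there is nothing to prove. For $n\geq 2$ we use a second induction on $r$, the case $r=1$ being trivial.

Let $\mc{K}$ be a dissection of $\sigma_1\cup\dots\cup\sigma_{r-1}$ containing a binary subdivision of each of these cones. Every $\mc{K}'\preceq\mc{K}$ has the same property. By Lemma \ref{lem:cutting}, we may therefore assume that no coordinate of $\sigma_r$ takes both signs on a member of $\mc{K}$. Then
$$
\mc{K}=\mc{K}_{\mathrm{in}}\sqcup\mc{K}_{\mathrm{out}},
$$
where the members of $\mc{K}_{\mathrm{in}}$ are contained in $\sigma_r$ and the members of $\mc{K}_{\mathrm{out}}$ have interiors disjoint from $\sigma_r$.

Next we complete $\mc{K}_{\mathrm{in}}$ to a dissection of $\sigma_r$. Apply Lemma \ref{lem:cutting} to $\sigma_r$ and the coordinates of all members of $\mc{K}_{\mathrm{in}}$. Each resulting cone either lies in a member of $\mc{K}_{\mathrm{in}}$, or has its interior disjoint from all of them. If $\mc{E}$ is the set of cones of the second kind, then $\mc{K}_{\mathrm{in}}\cup\mc{E}$ is a dissection of $\sigma_r$.

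Proposition \ref{prop:absorb} provides a binary subdivision $\mc{D}'$ of $\sigma_r$ with $\mc{D}'\preceq\mc{K}_{\mathrm{in}}\cup\mc{E}$. The set $\mc{K}_{\mathrm{out}}\cup\mc{D}'$ is a dissection of $\sigma_1\cup\dots\cup\sigma_r$. It contains $\mc{D}'$, as well as a dissection $\mc{K}'\preceq\mc{K}$. It therefore contains a binary subdivision of every $\sigma_i$.
\end{proof}

\begin{corollary}\label{cor:sah}
For any two dissections $\mc{C}$ and $\mc{D}$ of the same set, there is a dissection $\mc{K}$ such that $\mc{K}\preceq\mc{C}$ and $\mc{K}\preceq\mc{D}$.
\end{corollary}
\begin{proof}
Let $\mc{K}$ be the dissection obtained by applying Theorem \ref{thm:main} to the members of $\mc{C}\cup\mc{D}$. It contains a dissection $\mc{C}'\preceq\mc{C}$. Since $\mc{C}'$ and $\mc{K}$ have the same union, Remark \ref{rem:interior} gives $\mc{C}'=\mc{K}$. The same argument applies to $\mc{D}$.
\end{proof}

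\begin{remark}\label{rem:geometries}
Realize Euclidean, spherical or hyperbolic $d$-space in $\RR^{d+1}$ as an affine hyperplane, the unit sphere or a sheet of the hyperboloid. A geodesic $d$-simplex is then the intersection of this model with the cone on its vertices, and bisections of the simplex correspond to bisections of the cone. Theorem \ref{thm:main} and Corollary \ref{cor:sah} therefore hold for $d$-simplices in each of the three geometries. The Euclidean case is Sah's statement.

The same conclusion holds for dissections into $k$-simplices of a purely $k$-dimensional polyhedron $Q\subseteq\RR^m$. Indeed, the simplices of such a dissection that lie in a given affine $k$-plane $A$ dissect the closure of the interior of $Q\cap A$ in $A$, so we can work in one plane at a time. For a polyhedron that is not pure, one treats its pure parts separately.
\end{remark}

\begin{variant}\label{var:unimodular}
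The argument can also keep track of an integral structure. Let $R\subseteq\RR$ be a valuation ring with maximal ideal $\mathfrak{m}\neq 0$ and infinite residue field $k$. An example is the localization of $\ZZ[\theta]$ at the prime ideal $(p)$, for a transcendental real number $\theta$. Call a cone in $\RR^n$ \emph{$R$-unimodular} if it is generated by a basis $u_1, \dots, u_n$ of $R^n$. An \emph{$R$-bisection} is a bisection at $\alpha u_i+\alpha'u_j$ where $\alpha$ and $\alpha'$ are positive units of $R$; its halves are again $R$-unimodular. We claim that \emph{Theorem \ref{thm:main} and Corollary \ref{cor:sah} hold for $R$-unimodular cones and $R$-bisections}.

Since $R$ is local, some prime number $q$ is a unit of $R$. In particular there are arbitrarily small positive units. Moreover $\mathfrak{m}$ is a nonzero $\ZZ[1/q]$-module, so every residue class is dense in $\RR$. Two parts of the proof need to be modified.

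The first is Lemma \ref{lem:cutting}, which we only need for forms $\ell$ with coefficients in $R$. Number the generators so that the nonzero values $c_i=\ell(u_i)$ are $c_1, \dots, c_s$, with $c_{i+1}$ dividing $c_i$. If they do not all have the same sign, let $j$ be the first index with $c_1c_j<0$. We argue by induction on $s$ and then on $s-j$. If $c_1/c_j$ is a unit, the bisection in the proof of Lemma \ref{lem:cutting} is an $R$-bisection, and it lowers $s$. Otherwise $c_1/c_j\in\mathfrak{m}$. We then bisect at $u=u_1+\lambda u_j$, where $\lambda$ is a positive unit so small that $\ell(u)$ has the sign of $c_1$. The value $\ell(u)=c_j(\lambda+c_1/c_j)$ is a unit multiple of $c_j$. In the half generated by $u_1$, $u$ and the remaining generators, the first change of sign has moved beyond $j$ or has disappeared. In the other half, $\ell(u)$ and $c_j$ have opposite signs and their ratio is a unit, so one more $R$-bisection lowers $s$.

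The second is the choice of $v$ in Proposition \ref{prop:absorb}. The coordinates of $\sigma$ and of the members of $\mc{D}$ reduce to finitely many nonzero linear forms on $k^n$. As $k$ is infinite, there is a point of $k^n$ at which none of them vanishes. By density, it lifts to a vector $v\in R^n$ in the interior of $\sigma$. All coordinates of $v$ in these cones are then units. The bisections in Lemma \ref{lem:upright} are consequently $R$-bisections, and the nonzero coordinates of $v$ remain units throughout. Each resulting upright cone can be written as in Definition \ref{def:upright} with $v, u_1, \dots, u_{n-1}$ a basis of $R^n$, so its base is unimodular for $R^n/Rv\cong R^{n-1}$. The proof of Lemma \ref{lem:lifting} lifts $R$-bisections of the base to $R$-bisections and preserves this form, since $\alpha$ is a unit. The bisections in Lemma \ref{lem:stack} are then $R$-bisections as well. The rest of the proof is unchanged.
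\end{variant}

\section{Scissors congruences as fractions}\label{sec:fractions}
Corollary \ref{cor:sah} says that bisections satisfy an Ore condition, of the kind that underlies a calculus of fractions \cite{gab67}. In this section we use it to identify the localization of the category of bisections. Throughout, $X$ is Euclidean, spherical or hyperbolic $d$-space and $G$ is a group of isometries of $X$. A \emph{simplex} is a geodesic $d$-simplex as in Remark \ref{rem:geometries}, and a \emph{polytope} is a nonempty finite union of simplices. Every polytope has a dissection into simplices, for instance by Theorem \ref{thm:main}.

\subsection{Spans of bisections}
We compare three categories, which differ in the ways in which a polytope may be cut.

\begin{construction}\label{con:categories}
Let $\Cov$ be the category whose objects are finite families $P=(P_i)_{i\in I}$ of polytopes. A morphism $P\to (Q_j)_{j\in J}$ consists of a map $\phi\colon I\to J$ and elements $g_i\in G$ such that, for each $j$, the polytopes $g_iP_i$ with $\phi(i)=j$ have disjoint interiors and union $Q_j$.

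Let $\Bis\subseteq\Cov$ be the subcategory whose objects are the families of simplices, and whose morphisms are those for which the $g_iP_i$ with $\phi(i)=j$ form a binary subdivision of $Q_j$ for each $j$.

Let $\Sci$ be the groupoid with the same objects as $\Cov$, whose morphisms are the \emph{scissors congruences}. These are the maps $\coprod P_i\to\coprod Q_j$, defined away from finitely many hyperplanes, which carry some dissection of the source to a dissection of the target and are given by an element of $G$ on each piece. Two such maps are identified if they agree away from finitely many hyperplanes.

There are evident functors
$$
\Bis\longrightarrow\Cov\longrightarrow\Sci,
$$
which are symmetric monoidal for the disjoint union of families. They are faithful, because an isometry of $X$ is determined by its restriction to a nonempty open set.
\end{construction}

\begin{lemma}\label{lem:spans}
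Let $S$ and $S'$ be families of simplices. Every scissors congruence $\psi\colon S\to S'$ is of the form $b'b^{-1}$ for a span
$$
S\xleftarrow{\ b\ } T\xrightarrow{\ b'\ } S'
$$
in $\Bis$.
\end{lemma}
\begin{proof}
We regard $S$ and $S'$ as dissections of the corresponding disjoint unions, and apply Corollary \ref{cor:sah} in each summand. Choose a dissection $\mc{D}$ of $S$ into simplices, on each of which $\psi$ is given by an element of $G$ and takes values in a single member of $S'$. There is a dissection $\mc{D}_1$ with $\mc{D}_1\preceq\mc{D}$ and $\mc{D}_1\preceq S$. Its image $\psi\mc{D}_1$ is a dissection of $S'$, so there is a dissection $\mc{K}$ with $\mc{K}\preceq\psi\mc{D}_1$ and $\mc{K}\preceq S'$. Isometries preserve bisections, and hence $\psi^{-1}\mc{K}\preceq\mc{D}_1\preceq S$. We take $T$ to be the family $\psi^{-1}\mc{K}$, with $b$ given by the inclusions and $b'$ given by $\psi$.
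\end{proof}

\begin{example}
By the Wallace--Bolyai--Gerwien theorem, two Euclidean triangles of the same area are scissors congruent. Lemma \ref{lem:spans} shows that they can be cut into pairwise congruent pieces using only one kind of cut, which splits a triangle along a segment from a vertex to the opposite side.
\end{example}

\subsection{The localization}
Inverting all morphisms of a category in the $\infty$-categorical sense produces its classifying space. For $\Bis$, this space has no homotopy groups beyond those of the ordinary groupoid of fractions.

\begin{theorem}\label{thm:localization}
The functors $\Bis\to\Cov$ and $\Bis\to\Sci$ induce homotopy equivalences of classifying spaces. In particular, $\Sci$ is the $\infty$-categorical localization of $\Bis$ at all of its morphisms.
\end{theorem}
\begin{proof}
Let $\mc{T}$ denote either $\Cov$ or $\Sci$. By Quillen's Theorem A \cite{qui73}, it suffices to show that the comma category $\Bis/Q$ has a contractible classifying space for each object $Q$ of $\mc{T}$. Its objects are the morphisms $S\to Q$ in $\mc{T}$ whose source is a family of simplices.

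This category is nonempty, since every polytope has a dissection into simplices. Every morphism of $\mc{T}$ is a monomorphism, since $\mc{T}$ admits a faithful functor to a groupoid. As $\Bis\to\mc{T}$ is faithful, it follows that $\Bis/Q$ is a preorder.

Given two objects $a\colon S\to Q$ and $a'\colon S'\to Q$, apply Lemma \ref{lem:spans} to the scissors congruence $(a')^{-1}a$. This gives morphisms $b\colon T\to S$ and $b'\colon T\to S'$ in $\Bis$ with $ab=a'b'$ in $\Sci$. By faithfulness, the same equation holds in $\mc{T}$. Any two objects of $\Bis/Q$ thus have a common lower bound, and a nonempty preorder with this property has a contractible classifying space.
\end{proof}

The spectrum associated to the symmetric monoidal category $\Cov$ is the scissors congruence K-theory of Zakharevich \cite{zak17}. Its description in terms of the groupoid $\Sci$ appears in \cite{kup24}; the new point in Theorem \ref{thm:localization} is that the much smaller category $\Bis$ is enough.

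\begin{corollary}\label{cor:ktheory}
The scissors congruence K-theory spectrum of $(X, G)$ is equivalent to the spectrum associated to the symmetric monoidal category $\Bis$.
\end{corollary}
\begin{proof}
The functor $\Bis\to\Cov$ is symmetric monoidal and induces a homotopy equivalence of classifying spaces.
\end{proof}

On $\pi_0$, this says that the scissors congruence group is generated by simplices, subject only to $G$-invariance and additivity under bisections. In the Euclidean case this also follows from \cite{lud06}, since it only requires zig-zags.

\begin{remark}
For $R=\ZZ$, the statement of Variant \ref{var:unimodular} would be the analogue of Oda's conjecture for dissections, and we do not know whether it holds in all dimensions. Our proof breaks down at the choice of the anchor: there is usually no lattice vector whose coordinates in all the given cones lie in $\{0, \pm 1\}$. In dimension three, Tschinkel and Zhang \cite{tsc26} handle the corresponding problem for fans by a further induction on the size of these coordinates.
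\end{remark}

\begin{thebibliography}{99}

\bibitem{adi24}
K.~A. Adiprasito and I.~Pak.
\newblock All triangulations have a common stellar subdivision.
\newblock arXiv:2404.05930, 2024.

\bibitem{ale30}
J.~W. Alexander.
\newblock The combinatorial theory of complexes.
\newblock {\em Ann. of Math.}, 31:292--320, 1930.

\bibitem{gab67}
P.~Gabriel and M.~Zisman.
\newblock {\em Calculus of fractions and homotopy theory}.
\newblock Springer, 1967.

\bibitem{kar05}
K.~Karu.
\newblock Local strong factorization of toric birational maps.
\newblock {\em J. Algebraic Geom.}, 14:165--175, 2005.

\bibitem{kup24}
A.~Kupers, E.~Lemann, C.~Malkiewich, J.~Miller, and R.~J. Sroka.
\newblock Scissors automorphism groups and their homology.
\newblock arXiv:2408.08081, 2024.

\bibitem{lud06}
M.~Ludwig and M.~Reitzner.
\newblock Elementary moves on triangulations.
\newblock {\em Discrete Comput. Geom.}, 35:527--536, 2006.

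\bibitem{mor96}
R.~Morelli.
\newblock The birational geometry of toric varieties.
\newblock {\em J. Algebraic Geom.}, 5:751--782, 1996.

\bibitem{oda78}
T.~Oda.
\newblock {\em Lectures on torus embeddings and applications}.
\newblock Tata Institute of Fundamental Research, 1978.

\bibitem{qui73}
D.~Quillen.
\newblock Higher algebraic {K}-theory {I}.
\newblock In {\em Algebraic K-theory I}, Lecture Notes in Math. 341, pages 85--147. Springer, 1973.

\bibitem{sah79}
C.-H. Sah.
\newblock {\em Hilbert's third problem: scissors congruence}.
\newblock Pitman, 1979.

\bibitem{tsc26}
Y.~Tschinkel and Z.~Zhang.
\newblock Oda's conjecture in dimension 3.
\newblock arXiv:2612.15257, 2026.

\bibitem{tve74}
H.~Tverberg.
\newblock How to cut a convex polytope into simplices.
\newblock {\em Geom. Dedicata}, 3:239--240, 1974.

\bibitem{wlo97}
J.~W{\l}odarczyk.
\newblock Decomposition of birational toric maps in blow-ups and blow-downs.
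\newblock {\em Trans. Amer. Math. Soc.}, 349:373--411, 1997.

\bibitem{zak17}
I.~Zakharevich.
\newblock The {K}-theory of assemblers.
\newblock {\em Adv. Math.}, 304:1176--1218, 2017.

\end{thebibliography}

\end{document}
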